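\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\A}{\mathcal A}
\newcommand{\Ar}{\mathcal A_\rho}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Diff}{\mathrm{Diff}(S^1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Proper Hamiltonian and Global Index:\\ an Algebraic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the Kawahigashi--Longo formula
$(e^{-2\pi K_n}\xi,\xi)=d(\rho)\mu_\A^{(n-1)/2}$ for the proper
Hamiltonian of a symmetric $n$-interval in a split conformal net. One
identity between scalar products, evaluated at two vectors, produces the
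conditional expectation of the $n$-interval inclusion and a one-element
Pimsner--Popa basis. The index is then read off from the basis. This
replaces the constructions with weights and operator valued weights in the
earlier proofs. Strong additivity is not used, and the proof covers all $n$,
all irreducible representations, and infinite index.

We also record a direct derivation of the heat kernel expansion for modular
nets, with an exponentially small remainder.
\end{abstract}

\section{Introduction}

This paper concerns the way in which a Hamiltonian of a chiral conformal
field theory determines a Jones index. In their work on black hole entropy,
Kawahigashi and Longo \cite{KL} associate with $n$ equally spaced intervals
of the circle a proper Hamiltonian $K_n$ and a canonical product state. Their
main model independent theorem \cite[Sect.~6.2]{KL} evaluates the partition
function at inverse temperature $2\pi$:
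\begin{equation}\label{main}
(e^{-2\pi K_n}\xi,\xi)=d(\rho)\,\mu_\A^{\frac{n-1}{2}}\ .
\end{equation}
Here $\A$ is a split local conformal net with $\mu$-index $\mu_\A$, $\rho$ is
an irreducible representation of dimension $d(\rho)$, and $\xi$ is a cyclic
and separating vector for the product state. The square of the right hand
side is the index of the $n$-interval inclusion, by a short induction. The
real task is to explain why the square of the left hand side is an index, and
we shall do this by writing down a basis.

The plan is the following.
\begin{itemize}
\item We begin with the earlier proofs and the ideas that we borrow
(Sect.~\ref{earlier}).

\item We then describe the modular group of the $n$-interval algebra
(Sect.~\ref{modular}). This gives two commuting factors $N$, $P$ with
vectors $\xi$, $\eta$, whose modular groups are implemented by $D^{it}$ and
$D^{-it}$, where $D=e^{2\pi K_n}$.

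\item Formula \eqref{main} is Theorem \ref{thm} in Sect.~\ref{proper}. The
central step is this. When the left hand side is finite, the maps
\[
x\xi\mapsto xD^{1/2}\eta\quad(x\in N),\qquad
y\eta\mapsto yD^{-1/2}\xi\quad(y\in P)
\]
are multiples of isometries $v$ and $w$, and
\[
\lambda\, w^*v=J_\eta J_\xi\ ,\qquad
\lambda\equiv\|D^{1/2}\eta\|\,\|D^{-1/2}\xi\|\ ,
\]
with $J_\xi$, $J_\eta$ the modular conjugations. It follows that
$X\mapsto v^*Xv$ is an expectation of $P'$ onto $N$ with basis
$\{\lambda w^*\}$, hence with index $\lambda^2$.

\item The global counterpart of \eqref{main} in \cite{KL} is the expansion
of $\log\Tr(e^{-2\pi tL_{0,\rho}})$ for a modular net. We treat it in
Sect.~\ref{heat}, which is independent of the proof of \eqref{main}.

\item The standard facts that we quote are stated in Appendix \ref{facts}.
The central step does not involve nets, and is proved in Appendix
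\ref{math}. No result of \cite{KL} is assumed.
\end{itemize}

\section{On the earlier proofs}\label{earlier}

\noindent{\it Weights and spatial derivatives} \cite{L97,KL}. The case $n=1$
of \eqref{main} is Longo's local analogue of the Kac--Wakimoto formula. For
general $n$, the proof in \cite{KL} constructs two weights by the converse of
Connes' cocycle theorem. It passes to operator valued weights by Haagerup's
theorem, and compares these through spatial derivatives and Kosaki's duality
\cite{Ko}. It takes the irreducibility of the inclusion as an input. A
version for bimodules, also based on spatial derivatives, is in \cite{L18}.

\smallskip\noindent{\it Normalization by duality} \cite[Sect.~3.2]{Xu}. The
shortest argument that we know is Xu's. It gives the operator form
\eqref{op} of the formula for $n=2$, in the vacuum sector of a completely
rational net. Strong additivity \cite{LX} shows that $D$ is a multiple of a
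spatial derivative, and Kosaki's duality together with a rotation fixes the
multiple. In both approaches, the link between $D$ and the index is thus
supplied by the theory of dual operator valued weights.

Here that link is supplied by the one-line computation \eqref{star}, which
needs no irreducibility and so also settles the case of infinite index.
Strong additivity is replaced by Lemma \ref{irr}. All that remains of the
spatial theory is the comparison of $D$ with a relative modular operator in
Lemma \ref{domain}. That comparison is made in \cite{KL,Xu} too; for
\eqref{main} we need it only to know that a norm is finite.

\smallskip\noindent{\it Borrowed ideas.} Obtaining an expectation by
compressing with an isometry that intertwines modular conjugations is
Takesaki's method \cite{T72}. The relation $\lambda w^*v=J_\eta J_\xi$ is a
form of Longo's conjugate equation for the canonical endomorphism, which is
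known to yield a one-element basis \cite{L90} (see also \cite{BDH}). Our
contribution is to derive both directly from $D$. Lemma \ref{geom} and the
use of a rotation come from \cite{KL}, following \cite{SW}. Lemma
\ref{count} is the index formula of \cite[Sect.~6]{KLM}. Lemma \ref{irr}
uses Mautner's contraction argument \cite{Ma}, in the spirit of the case
$n=1$ in \cite{GL,L97}. We give proofs of all three lemmas.

\section{The modular group of a symmetric $n$-interval}\label{modular}

Let $\A$ be a split local conformal net, with vacuum state $\omega$ and
vacuum representation $U_0$ of $\Diff$. Let $\rho$ be an irreducible
representation on $\HH$, with covariance representation $U$, and put
$\Ar(I)\equiv\rho_I(\A(I))$. For a union $F$ of intervals, $\Ar(F)$ is the
von Neumann algebra generated by the algebras of its components, and $F'$ is
the interior of $S^1\smallsetminus F$.

Fix $n\geq1$, let $S^+$ be the open upper semicircle, and set
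\[
E\equiv\{z:z^n\in S^+\}=I_1\cup\dots\cup I_n\ ,
\]
\[
N\equiv\Ar(E),\qquad P\equiv\Ar(E'),\qquad M\equiv P'\supset N\ .
\]
By the split property $N\simeq\bigotimes_k\Ar(I_k)$, and similarly for $P$,
so these algebras are factors. Choose $h_k\in\Diff$ with $h_k(z)=z^n$ on
$I_k$, and put
\[
\Phi_k\equiv\Ad U_0(h_k)\circ\rho_{I_k}^{-1}:\Ar(I_k)\to\A(S^+)\ .
\]
The \emph{canonical product state} on $N$ is
$\f\equiv\bigotimes_k\omega\circ\Phi_k$. Let $\xi$ be any cyclic and
separating vector for $N$ that implements $\f$.

The universal cover $G$ of the M\"obius group acts on $S^1$ by lifting
M\"obius transformations through $z\mapsto z^n$, so that
$(g\cdot z)^n=g(z^n)$. Composing this action with $U$ gives a projective
representation of $G$. By Bargmann's theorem it lifts to a unique unitary
representation $W$; this is the representation $U^{(n)}$ of \cite{KL}.

Let $\delta_t$ be the dilations of $S^+$, parametrized so that
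$\Ad U_0(\delta_t)$ is the modular group of $(\A(S^+),\omega)$. We use the
same symbol for a one-parameter subgroup and its lift to $G$. The
\emph{proper Hamiltonian} $K_n$, a real multiple of $\frac
in(L_n-L_{-n})$, and the operator $D$ are defined by
\[
W(\delta_t)=e^{2\pi itK_n}=D^{it}\ .
\]
This fixes the sign and scale of $K_n$, for which conventions vary. We write
$\tau_t\equiv\Ad D^{it}$.

\begin{lemma}\label{geom}
The modular group of $(N,\xi)$ is $\tau_t$. There is a cyclic and separating
unit vector $\eta$ for $P$ with modular group $\tau_{-t}$ such that
\begin{equation}\label{Z}
Z\equiv(e^{-2\pi K_n}\xi,\xi)=\|D^{-1/2}\xi\|^2=\|D^{1/2}\eta\|^2\ ,
\end{equation}
all terms being understood as spectral integrals with values in $(0,\infty]$.
\end{lemma}

\begin{proof}
The lifted dilations preserve each $I_k$, and
$h_k(\delta_t\cdot z)=\delta_t(h_k(z))$ for $z\in I_k$. Hence
$\Phi_k\circ\tau_t=\Ad U_0(\delta_t)\circ\Phi_k$, so $\tau_t$ restricts on
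$\Ar(I_k)$ to the modular group of $\omega\circ\Phi_k$. Taking the tensor
product gives the first assertion.

Let $r\in G$ lift the rotation by $\pi$. Then $r\cdot E=E'$ and
$r\delta_tr^{-1}=\delta_{-t}$. Thus $\Ad W(r)$ carries $N$ to $P$ and $D$ to
$D^{-1}$, and we can take $\eta\equiv W(r)\xi$.
\end{proof}

\section{Global index and the proper Hamiltonian}\label{proper}

\subsection{The $n$-interval inclusion}

\begin{lemma}\label{count}
If $F$ is a union of $n$ intervals with disjoint closures, then
$[\Ar(F')':\Ar(F)]=d(\rho)^2\mu_\A^{n-1}$ in $[1,\infty]$, where
$\mu_\A^0\equiv1$.
\end{lemma}

\begin{proof}
For $n=1$ this is \eqref{dmu}. For $n\geq2$, let $I_0$ be a component of
$F'$ and put $\tilde F\equiv F\cup\bar I_0$, a union of $n-1$ intervals. Let
$\tilde I$ be the component of $\tilde F$ containing $\bar I_0$. Consider
\[
\Ar(F)\ \subset\ Q\equiv\Ar(\tilde F)\cap\Ar(I_0)'\ \subset\ \Ar(F')'\ .
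\]
By the split property, the first inclusion is isomorphic to
$\A(\tilde I\smallsetminus\bar I_0)\subset\A(\tilde I)\cap\A(I_0)'$ tensored
with the factor $\Ar(\tilde F\smallsetminus\tilde I)$. By Haag duality this
is a $2$-interval inclusion in the vacuum sector, tensored with a factor. So
$Q$ is a factor and $[Q:\Ar(F)]=\mu_\A$.

The commutant of the second inclusion is
\[
\Ar(\tilde F')\vee\Ar(I_0)\subset\Ar(\tilde F)'\vee\Ar(I_0)\ .
\]
As $\Ar(\tilde F)'\subset\Ar(\tilde I)'$, the split property turns both joins
into tensor products. So the second inclusion has index
$[\Ar(\tilde F')':\Ar(\tilde F)]$. The lemma follows by multiplicativity and
induction.
\end{proof}

\begin{lemma}\label{irr}
If $[M:N]<\infty$, then $N'\cap M=\mathbb C$.
\end{lemma}

\begin{proof}
The group $\tau$ preserves $N$ and $M$, so it commutes with the minimal
expectation $\e_0$. It therefore preserves the norm
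$\|X\|_2\equiv\f(\e_0(X^*X))^{1/2}$ on $M$. The finite-dimensional space
$N'\cap M$ is then spanned by eigenvectors of $\tau$. Let $X$ be one of them.

Take a projective coordinate $u$ in which $S^+=(0,\infty)$ and
$\delta_t(u)=e^{-2\pi t}u$. Let $g_a$ be either of the groups $u\mapsto u+a$,
$u\mapsto u/(1+au)$. For $a\geq0$ we have $g_a\cdot E'\supset E'$, so
$\Ad W(g_a)$ maps $M$ into itself, and we may put
\[
f(a)\equiv\|W(g_a)XW(g_a)^*-X\|_2\ .
\]
Applying $\tau_t$ inside the norm gives $f(a)=f(e^{\mp2\pi t}a)$ for all $t$.
By strong continuity $f(a)\to0$ as $a\to0^+$, so $f=0$.

The two groups generate $G$, so $X$ commutes with $W(G)$, in particular with
all rotations. Since $X$ commutes with $\Ar(I_1)$, it commutes with the
algebras of all rotates of $I_1$. These generate $B(\HH)$ by additivity and
irreducibility, so $X$ is a scalar.
\end{proof}

\subsection{The partition function}

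\begin{theorem}\label{thm}
Let $\A$ be a split local conformal net, $\rho$ an irreducible
representation, and $n\geq1$. For every cyclic and separating vector $\xi$
for $\Ar(E)$ implementing the canonical product state,
\[
(e^{-2\pi K_n}\xi,\xi)=d(\rho)\,\mu_\A^{\frac{n-1}{2}}\ ,
\]
the value $+\infty$ being allowed.
\end{theorem}

\begin{proof}
By Lemma \ref{count} we must show that $Z^2=[M:N]$. By Lemma \ref{geom} we
are in the setting of Appendix \ref{math}.

If $Z<\infty$, then \eqref{Z} and Proposition \ref{basis} give an expectation
$\e:M\to N$ with $\Ind\e=Z^2$. So $[M:N]<\infty$, the inclusion is
irreducible by Lemma \ref{irr}, and $\e$ is its only normal expectation.
Hence $[M:N]=Z^2$.

Conversely, if $[M:N]<\infty$, then $Z<\infty$ by Lemmas \ref{irr} and
\ref{domain}. So $Z=\infty$ implies $[M:N]=\infty$.
\end{proof}

\begin{corollary}
Suppose $d(\rho)$ and $\mu_\A$ are finite, and let $\zeta$ be a cyclic and
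separating vector for $M$ implementing $\f\circ\e$. Then
\begin{equation}\label{op}
2\pi K_n=\log\Delta_{\zeta,\eta}+\tfrac{n-1}{2}\log\mu_\A+\log d(\rho)\ .
\end{equation}
The mean free energy $-\lim_n\frac1{2\pi n}\log Z$ equals
$-\frac1{4\pi}\log\mu_\A$.
\end{corollary}

\begin{proof}
By Lemma \ref{domain}, $D=Z\Delta_{\zeta,\eta}$. Now insert the value of $Z$.
\end{proof}

\section{The heat kernel of a modular net}\label{heat}

Let $\A$ be modular in the sense of \cite{KL}, with central charge $c$. Thus
$\A$ is completely rational, the characters
$\chi_\rho(z)\equiv\Tr(e^{2\pi iz(L_{0,\rho}-c/24)})$ of its finitely many
irreducible sectors converge for $\operatorname{Im}z>0$, and
$\chi_\rho(-1/z)=\sum_\nu S_{\rho\nu}\chi_\nu(z)$. Here $S$ is the matrix
defined by the braiding, so $S_{\rho0}=d(\rho)/\sqrt{\mu_\A}$, where $0$ is
the vacuum sector \cite{Re,KLM}.

The argument in \cite[Sect.~3.2]{KL} is already short. We make the same
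computation in all sectors at once. This removes the passage through the
Kac--Wakimoto formula and gives a remainder estimate.

\begin{proposition}
There is $\kappa>0$ such that, for every representation $\rho$ with
$d(\rho)<\infty$,
\[
\log\Tr(e^{-2\pi tL_{0,\rho}})=\frac{\pi c}{12}\frac1t
+\log\frac{d(\rho)}{\sqrt{\mu_\A}}-\frac{\pi c}{12}t+O(e^{-\kappa/t})
\quad\text{as }t\to0^+ .
\]
\end{proposition}

\begin{proof}
For irreducible $\rho$, the transformation law at $z=i/t$ reads
\begin{equation}\label{S}
e^{\frac{\pi c}{12}(t-1/t)}\Tr(e^{-2\pi tL_{0,\rho}})
=\sum_\nu S_{\rho\nu}\Tr(e^{-2\pi L_{0,\nu}/t})\ .
\end{equation}
Each trace on the right is $\dim\ker L_{0,\nu}+O(e^{-\kappa/t})$ for some
$\kappa>0$. The kernel is one-dimensional for $\nu=0$.

It is zero for all other $\nu$. Indeed, a unit vector $\zeta$ in the kernel
is M\"obius invariant, hence cyclic for each $\A_\nu(I)$ by the
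Reeh--Schlieder theorem. It implements $\omega$ on $\A(I)$, because the
dilates of any $x\in\A(I)$ converge weakly to $\omega(x)$. With $\Omega$ the
vacuum vector, the unitaries $x\Omega\mapsto\nu_I(x)\zeta$ agree for nested
intervals, hence for all intervals. So $\nu$ is the vacuum sector.

Thus the left hand side of \eqref{S} is
$d(\rho)/\sqrt{\mu_\A}+O(e^{-\kappa/t})$. This extends to finite direct sums,
and we take logarithms.
\end{proof}

If $d(\rho)=\infty$, some irreducible sector occurs infinitely often in
$\rho$ \cite{KLM}, and the trace is infinite too.

\appendix

\section{Appendix. Nets, index and modular theory}\label{facts}

\noindent{\bf Nets} \cite{BGL,FJ,GL,KLM}. A local conformal net is an
irreducible, isotone, local, diffeomorphism covariant net of von Neumann
algebras on $S^1$, with positive energy and a cyclic vacuum vector. The
algebras $\A(I)$ are factors, Haag duality $\A(I)'=\A(I')$ holds, and the
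vacuum modular group of $\A(I)$ is given by the dilations of $I$.
Diffeomorphisms that agree on $I$ act in the same way on $\A(I)$. The net is
additive: $\A(I)\subset\bigvee_j\A(I_j)$ if the open intervals $I_j$ cover
$I$.

A representation is a compatible family of normal representations $\rho_I$
of the $\A(I)$. As in \cite{KL}, an irreducible one comes with a positive
energy projective representation $U$ of $\Diff$ such that
$\Ad U(g)\circ\rho_I=\rho_{gI}\circ\Ad U_0(g)$.

The net is split if there is a type I factor between $\A(I)$ and
$\A(\tilde I)$ whenever $\bar I\subset\tilde I$. Then
$\Ar(I)\vee\Ar(\tilde I)'$ is naturally isomorphic to
$\Ar(I)\otimes\Ar(\tilde I)'$. For any interval $I$ and any union $F$ of two
intervals with disjoint closures,
\begin{equation}\label{dmu}
d(\rho)^2=[\Ar(I')':\Ar(I)]\ ,\qquad \mu_\A=[\A(F')':\A(F)]\ .
\end{equation}
The first equality is the index-statistics theorem \cite{L89}, and the second
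is a definition.

\smallskip\noindent{\bf Index} \cite{PP,Ko,Wa,Hi,L92}. Let $N\subset M$ be
factors. A faithful normal expectation $\e:M\to N$ has finite index if and
only if it has a finite \emph{basis} (or quasi-basis), that is, elements
$m_j\in M$ with $X=\sum_jm_j\e(m_j^*X)$ for all $X\in M$. In that case
$\Ind\e=\sum_jm_jm_j^*$. The index $[M:N]\in[1,\infty]$ is the infimum of
$\Ind\e$ over all such $\e$.

If $[M:N]<\infty$, then $N'\cap M$ is finite-dimensional and the infimum is
attained by a unique, \emph{minimal}, expectation. If $N'\cap M=\mathbb C$,
there is at most one normal expectation. The index is unchanged on taking
commutants or tensoring with a factor, and $[M:N]=[M:Q][Q:N]$ for an
intermediate factor $Q$. These last three rules enter only in Lemma
\ref{count}.

\smallskip\noindent{\bf Modular theory} \cite{BR,T}. Scalar products are
linear in the first variable. Besides the Tomita--Takesaki theorem we use the
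following.
\begin{itemize}
\item[(a)] Let $D$ be positive, selfadjoint and non-singular, and let
$\tau_t=\Ad D^{it}$ preserve a von Neumann algebra. Its $\tau$-entire
elements form a weakly dense $*$-subalgebra, invariant under all $\tau_z$,
$z\in\mathbb C$. They satisfy $\tau_z(x)^*=\tau_{\bar z}(x^*)$ and
$\tau_{-is}(x)D^s\subset D^sx$ for real $s$.

\item[(b)] Let $\f$ be a faithful normal state on a factor, with modular
group $\tau$. A normal positive functional $\psi$ satisfying the KMS
condition $\psi(ab)=\psi(b\,\tau_{-i}(a))$ for all entire $a,b$ is a multiple
of $\f$ \cite[Prop.~5.3.29]{BR}.

\item[(c)] Let $\eta$ be cyclic and separating for $M$. Any faithful normal
state of $M$ is implemented by a cyclic and separating vector $\zeta$. The
relative modular operator is $\Delta_{\zeta,\eta}\equiv T^*T$, where $T$ is
the closure of $X\eta\mapsto X^*\zeta$, $X\in M$. The group
$\Delta_{\zeta,\eta}^{it}$ implements the modular group of $(M,\zeta)$, and
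$\Delta_{\zeta,\eta}^{-it}$ implements that of $(M',\eta)$.

\item[(d)] If $\e:M\to N$ is a faithful normal expectation and $\f$ is a
faithful normal state of $N$, the modular group of $\f\circ\e$ restricts to
that of $\f$.
\end{itemize}

\section{Appendix. A basis from the Hamiltonian}\label{math}

Let $N$ and $P$ be commuting factors on a Hilbert space, with cyclic and
separating unit vectors $\xi$ and $\eta$ respectively. Put $M\equiv P'$, and
let $\f$ be the state of $N$ given by $\xi$. Let $D$ be positive, selfadjoint
and non-singular, and put $\tau_t\equiv\Ad D^{it}$. We assume that $\tau_t$
restricts to the modular group of $(N,\xi)$, and $\tau_{-t}$ to that of
$(P,\eta)$. The modular conjugations satisfy $J_\xi NJ_\xi=N'$ and
$J_\eta MJ_\eta=M'$.

\begin{proposition}\label{basis}
If $\eta\in\Dom D^{1/2}$ and $\xi\in\Dom D^{-1/2}$, there is a faithful
normal expectation $\e:M\to N$ with
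\[
\Ind\e=\|D^{1/2}\eta\|^2\,\|D^{-1/2}\xi\|^2\ .
\]
\end{proposition}

\begin{proof}
Put $\alpha\equiv D^{1/2}\eta$, $\beta\equiv D^{-1/2}\xi$ and
$\lambda\equiv\|\alpha\|\,\|\beta\|$. For entire $x\in N$ and $y\in P$, write
$x^\sharp\equiv\tau_{-i/2}(x^*)$. By Tomita's theorem and (a),
\[
J_\xi x\xi=x^\sharp\xi\ ,\qquad
J_\eta y\eta=\tau_{i/2}(y^*)\eta=D^{-1/2}y^*\alpha\ .
\]
As $x^*$ commutes with $y$, we get for every $\zeta\in\Dom D^{1/2}$
\begin{equation}\label{star}
(x^\sharp D^{1/2}\zeta,J_\eta y\eta)
=(D^{1/2}x^*\zeta,D^{-1/2}y^*\alpha)=(y\zeta,x\alpha)\ .
\end{equation}

\smallskip\noindent{\it Take $\zeta=\eta$.} Then \eqref{star} says that
$(x^\sharp\alpha,J_\eta y\eta)=(J_\eta x\alpha,J_\eta y\eta)$. The vectors
$J_\eta y\eta$ are dense, so
\begin{equation}\label{J}
J_\eta x\alpha=x^\sharp\alpha\ .
\end{equation}
The functional $\psi\equiv(\,\cdot\,\alpha,\alpha)$ therefore satisfies, for
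entire $a,b\in N$,
\[
\psi(ab)=(J_\eta a^*\alpha,J_\eta b\alpha)
=\psi\big(\tau_{i/2}(b)\tau_{-i/2}(a)\big)\ .
\]
The case $b=1$ gives $\psi\circ\tau_{-i/2}=\psi$, whence
$\psi(ab)=\psi(b\,\tau_{-i}(a))$. By (b), $\psi=\|\alpha\|^2\f$ on $N$. The
same argument applies with $(N,\xi,D)$ and $(P,\eta,D^{-1})$ interchanged. So
there are isometries $v\in N'$ and $w\in P'=M$ with
\[
v\,x\xi=x\alpha/\|\alpha\|\ ,\qquad w\,y\eta=y\beta/\|\beta\|\ ,
\]
and \eqref{J} becomes $J_\eta v=vJ_\xi$.

\smallskip\noindent{\it Take $\zeta=\beta$.} Then \eqref{star} says that
$(J_\xi x\xi,J_\eta y\eta)=\lambda(w\,y\eta,v\,x\xi)$. The left hand side is
$(y\eta,J_\eta J_\xi x\xi)$. With $m\equiv\lambda w^*\in M$, we conclude that
\[
mv=J_\eta J_\xi\quad\text{is unitary.}
\]

\smallskip\noindent{\it The expectation and its basis.} Put
$\e(X)\equiv v^*Xv$ for $X\in M$. For every $a\in N$ we have
$v\,J_\xi aJ_\xi=J_\eta aJ_\eta\,v$, and $J_\eta aJ_\eta\in M'$. Hence
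$\e(X)$ commutes with $J_\xi NJ_\xi=N'$, that is, $\e(X)\in N$. Since $v$ is
an isometry in $N'$, $\e$ is a normal expectation onto $N$.

If $Y\in M$ and $Yv=0$, then $Y=0$, because
\[
(J_\eta YJ_\eta)\,mv=m\,J_\eta YJ_\eta\,v=m\,J_\eta\,Yv\,J_\xi=0\ .
\]
In particular $\e$ is faithful. Finally, for $X\in M$,
\[
Xv=(mv)(mv)^*Xv=mv\,\e(m^*X)=m\,\e(m^*X)\,v\ ,
\]
so $X=m\,\e(m^*X)$. Thus $\{m\}$ is a basis, and
$\Ind\e=mm^*=\lambda^2w^*w=\lambda^2$.
\end{proof}

\begin{lemma}\label{domain}
Suppose that $N'\cap M=\mathbb C$ and that there is a faithful normal
expectation $\e:M\to N$. Then $\eta\in\Dom D^{1/2}$. Moreover
$D=\|D^{1/2}\eta\|^2\Delta_{\zeta,\eta}$, where $\zeta$ is a cyclic and
separating vector for $M$ implementing $\f\circ\e$.
\end{lemma}

\begin{proof}
By (c) and (d), $\Ad\Delta_{\zeta,\eta}^{it}$ agrees with $\tau_t$ on $N$ and
on $P$. So $D^{-it}\Delta_{\zeta,\eta}^{it}\in N'\cap P'=\mathbb C$, and $D$
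is a positive multiple of $\Delta_{\zeta,\eta}$. By definition
$\eta\in\Dom\Delta_{\zeta,\eta}^{1/2}$ and
$\|\Delta_{\zeta,\eta}^{1/2}\eta\|=\|\zeta\|=1$.
\end{proof}

\section{Final comments}

The abstract index formula in \cite[App.~C]{KL} is stated for irreducible
inclusions. Proposition \ref{basis} shows what happens without this
hypothesis: when the two norms are finite, the Hamiltonian selects one
expectation, not necessarily the minimal one, and computes its index. This is
why we never have to decide whether an $n$-interval inclusion of infinite
index is irreducible.

The proof also makes the inclusion explicit. When $Z<\infty$, the isometry
$w$ defined by $w\,y\eta=Z^{-1/2}ye^{-\pi K_n}\xi$, $y\in\Ar(E')$, satisfies
$\Ar(E')'=\Ar(E)\,w$. So the vector $e^{-\pi K_n}\xi$, whose norm gives the
index, also gives an operator that generates $\Ar(E')'$ over $\Ar(E)$.

\end{document}
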